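\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dC}{\mathbb C}\newcommand{\dQ}{\mathbb Q}\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}\newcommand{\dD}{\mathbb D}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\partial}
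\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hodge filtrations with coefficients along free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the meromorphic extension of a variation of Hodge structure across an arbitrary free divisor. Its Hodge filtration is computed inside the order filtration of a logarithmic lattice, by means of a factor of the Bernstein--Sato polynomial of that lattice. This covers unitary local systems of any rank with quasi-unipotent local monodromy, and mixed variations having a suitable locally free lattice. In the unitary case, and under a growth condition in the other case, the degree of the same factor bounds the levels of the generators and of all higher syzygies of the filtration. Examples show that the bound and the hypothesis on the lattice are sharp.
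\end{abstract}

\section{Introduction}

Let $D$ be a reduced divisor in an $n$-dimensional complex manifold $X$, and write $j:U=X\setminus D\hookrightarrow X$. By M.~Saito's theory \cite{Sai88,Sai90}, the meromorphic extension $\cM$ of a variation of Hodge structure on $U$ carries a Hodge filtration $F^H_\bullet\cM$. For the constant variation it is encoded in the Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP19}. If $D$ has normal crossings, it is obtained by applying differential operators to the Hodge bundles of a Deligne lattice. This paper extends that description to \emph{free} divisors \cite{KS}, that is, to those for which the sheaf $\Theta_X(-\log D)$ of logarithmic vector fields is locally free.

Our starting point is the work of Casta\~no Dom\'{\i}nguez, Narv\'aez Macarro and Sevenheck \cite{CNS}, which treats the constant variation along a strongly Koszul free divisor with equation $h$. They prove that $F^H_k\cO_X(*D)\subset F_k\cD_X\cdot h^{-1}$, and they determine this submodule by a recursion on $k$. The recursion involves the factor of the Bernstein--Sato polynomial $b_h(s)$ with roots in $(-1,0)$. They also conjecture that the degree of this factor bounds the generating level \cite[Conjecture 4.12]{CNS}. Bath and Dakin \cite{BD} found a non-recursive formula, valid for Euler homogeneous, parametrically prime divisors whose $b$-function has its roots in $(-2,0)$. Dakin \cite{Dak} extended it to the twists by $h^{-\alpha}$. These results concern coefficients of rank one, and their proofs use Gr\"obner bases of the annihilator of $h^s$.

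We allow coefficients of higher rank and of non-trivial Hodge type, and we assume nothing about $D$ except freeness.

\begin{definition}\label{def:main}
A \emph{variation} on $U$ is a filtered flat bundle $(\cH,F_\bullet)$ that is a direct summand of the one underlying an admissible, graded polarizable real variation of mixed Hodge structure with quasi-unipotent local monodromies (where $F_k=F^{-k}$). It is \emph{unitary} if it has a flat Hermitian metric, $F_{-1}\cH=0$ and $F_0\cH=\cH$. We write $\cM$ for its regular meromorphic extension and $w$ for the least integer with $F_w\cH=\cH$.

A \emph{logarithmic lattice} is a coherent $\cO_X$-submodule $\cE\subset\cM$ that is stable under $\Theta_X(-\log D)$ and satisfies $\cE(*D)=\cM$. Let $F_q\cE$ consist of the sections that lie in $F_q\cH$ over $U$. The \emph{order filtration} of $\cE$ is
$$F^{\ord}_k\cM:=\sum_q F_{k-q}\cD_X\cdot (F_q\cE)(D).$$
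\end{definition}

Fix $p\in D$ and a reduced equation $h$ of $D$ at $p$. Let $V^\bullet$ be the Kashiwara--Malgrange filtration on $\cM[s]h^s$, and let $\ev:\cM[s]h^s\to\cM$ be evaluation at $s=0$. For $i\geq0$ and $k\in\dZ$ put
$$V^i_{\ind}:=\cD_X[s]\cdot\cE h^{s+i-1},\qquad T_k:=\sum_{a+b+q\leq k}F_a\cD_X\cdot s^b\,(F_q\cE)h^{s-1}.$$
The Bernstein--Sato polynomial $b_\cE(s)=\prod_\gamma(s+\gamma)^{l_\gamma}$ is the minimal polynomial of $s$ on the germ of $V^1_{\ind}/V^2_{\ind}$ at $p$. Its roots are rational. Choose an integer $m\geq1$ such that $\gamma+m\geq1$ for all $\gamma$, and set
\begin{equation}\label{eq:beta}
\beta(s):=\prod_\gamma\ \prod_{i\geq0,\ \gamma+i<1}(s+\gamma+i-1)^{l_\gamma},\qquad r:=\deg\beta.
\end{equation}
If the roots of $b_\cE$ are negative, one can take $m=1$, and $r$ is the number of roots in $(-1,0)$, counted with multiplicity.

\begin{theorem*}(see Theorems \ref{thm:formula} and \ref{thm:level} below)
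Let $D$ be a free divisor and $\cH$ a variation on $U$. Assume one of the following:
\begin{enumerate}
\item[\textup{(U)}] $\cH$ is unitary, and $\cE\subset\cM$ is the sheaf of sections whose norm is locally square integrable on $X$.
\item[\textup{(L)}] $\cE$ is a logarithmic lattice such that $\Gr^F\cE$ is locally free, and the roots of $b_{\cE^*}(s)$ are negative, where $\cE^*$ is the dual lattice.
\end{enumerate}
Then the following statements hold at $p$.
\begin{enumerate}
\item $F^{\ord}_{\bullet-r}\cM\subset F^H_\bullet\cM\subset F^{\ord}_\bullet\cM$.
\item $V^0=V^m_{\ind}+\beta(s)V^0_{\ind}$, and for all $k$,
$$F^H_k\cM=\ev\Big(T_k\cap\big(V^m_{\ind}+\beta(s)V^0_{\ind}\big)\Big).$$
\item In case \textup{(L)}, assume also that the sections of $\cE^*$ have logarithmic growth (Definition \ref{def:int}). Then
$$H^{-i}\big(\Gr^F_k\DR(\cM)\big)=0\qquad\text{for all } i \text{ and all } k>w+r+i.$$
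In particular, $F^H_k\cM=F_{k-w-r}\cD_X\cdot F^H_{w+r}\cM$ for $k\geq w+r$.
\end{enumerate}
\end{theorem*}

In case (U) the lattice is canonical, and it need not be locally free. The constant variation with $\cE=\cO_X$ belongs to both cases, so the description in \cite{CNS} is recovered. Part 3 shows that the formula of part 2 is needed for only finitely many $k$. Its case $i=0$ gives the conjectured bound of \cite{CNS} for every free divisor, and with coefficients. The cases $i>0$ bound the syzygies. For a log resolution $\pi:(Y,E)\to(X,D)$ and constant coefficients, they amount to
$$R^q\pi_*\Omega^a_Y(\log E)=0\qquad\text{for all } q>r\text{ and all } a,$$
whereas the conjecture concerns only $a=n-q$ (see Corollary \ref{cor:van}).

One would like a result such as (U) for every variation, with a lattice whose pole order does not depend on the variation. This is false, already along the cusp (Proposition \ref{prop:cusp}). Moreover, along strongly Koszul divisors the condition on the roots in (L) is necessary for part 2 (Proposition \ref{prop:nec}). We do not treat non-unitary variations that have no lattice as in (L), and we do not know whether the growth condition in part 3 can be dropped.

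The proof of the upper inclusion in part 1 maps a logarithmic de Rham complex into the dual of $\cM$ and then dualizes. The duality for such complexes is due to Calder\'on Moreno and Narv\'aez Macarro \cite{CN}, with a filtered version in \cite[Proposition 2.8]{CNS}. We never need these complexes to be resolutions, and this is why no Koszul condition appears. Part 2 follows by applying that inclusion to unipotent extensions of $\cH$, a device which we take from Davis and Yang \cite{DY}. The use of $\beta$ follows \cite{CNS,BD}, and $\beta$ is related to the $p$-functions of L\H{o}rincz and Yang \cite{LY}. For part 3 we bound the projective dimension of the Hodge pieces of the dual module. That duality should be relevant to the generating level was suggested in \cite[Remark 4.13]{CNS}.

Section \ref{sec:lat} contains the duality statements for lattices, and section \ref{sec:V} the required properties of the $V$-filtration. Parts 1 and 2 are proved in section \ref{sec:Hodge}, and part 3 in section \ref{sec:level}. Section \ref{sec:ex} discusses examples and sharpness.

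\section{Logarithmic lattices and filtered duality}\label{sec:lat}

In this section we attach a filtered complex to each lattice and study its dual. We work near $p$ and shrink $X$ when necessary.

A \emph{Hodge $\cD$-module} is a filtered left $\cD$-module that is, up to a shift of the filtration, a direct summand of one underlying a real mixed Hodge module. For a filtered left module $\cP$, let $\wt\cP$ be the Rees module of the right module $\omega_X\otimes\cP$, filtered by $\omega_X\otimes F_k\cP$. It is a graded module over the Rees ring $\wt\cD_X=\bigoplus F_k\cD_Xz^k$. We work in the derived category of such modules, and we normalize the duality functor $\dD$ so that $\wt\cO_X$ is self-dual. Accordingly,
$$\Gr^F_k\DR(\cP)=\big[\Gr^F_{k-n}\cP\to\Omega^1_X\otimes\Gr^F_{k-n+1}\cP\to\dots\to\Omega^n_X\otimes\Gr^F_k\cP\big],$$
placed in degrees $-n,\dots,0$. The dual variation is filtered by $F_q\cH^*=(F_{-q-1}\cH)^\perp$, so that $F_q\cH^*=0$ for $q<-w$.

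A \emph{log resolution} is a projective morphism $\pi:Y\to X$ from a manifold, which is an isomorphism over $U$ and for which $E=\pi^{-1}(D)_{\rm red}$ has simple normal crossings. We write $K=K_{Y/X}$. The Deligne lattices on $Y$ with residue eigenvalues in $[0,1)$ and in $(-1,0]$ are denoted by $\cH^{\geq0}$ and $\cH^{>-1}$. The following facts hold for any divisor.

\begin{theorem}[{\cite[\S\S2.3--2.5]{Sai88}, \cite[\S2, 3.11, 3.27]{Sai90}}]\label{thm:Saito}
\begin{enumerate}
\item A variation $(\cH,F)$ extends to Hodge $\cD$-modules $j_*\cH=(\cM,F^H)$ and $j_!\cH$. Their formation commutes with smooth pull-back. With $\cN:=j_!\cH^*$ we have $\dD\wt\cN\cong\wt\cM$ and
\begin{equation}\label{eq:grdual}
\Gr^F_{k}\DR(\cM)\cong R\mathcal{H}om_{\cO_X}\big(\Gr^F_{n-k}\DR(\cN),\omega_X\big)[n].
\end{equation}
\item The filtered direct image $\pi_+$ under a log resolution commutes with $\dD$ and with $\Gr^F\DR$. It sends the $*$- and $!$-extensions on $Y$ to those on $X$.
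\item If $\cH$ is unitary, the lowest piece of the $!$-extension on $Y$ is $F_0=\cH^{>-1}$, and $\Gr^F_k\DR$ of the $*$-extension on $Y$ is $\Omega_Y^{n-k}(\log E)\otimes\cH^{\geq0}[k]$.
\end{enumerate}
\end{theorem}

Taking the lowest filtration step in 2 and using 3, we find for unitary $\cH$ that
\begin{equation}\label{eq:Kollar}
R^i\pi_*\big(\cH^{>-1}(K)\big)=0\qquad(i>0).
\end{equation}

Now let $D$ be free. For a logarithmic lattice $\cE$, the de Rham differential makes $\Omega^\bullet_X(\log D)\otimes\cE\otimes\cD_X$ a complex of right $\cD_X$-modules, which we place in degrees $-n,\dots,0$. We filter it by giving $\Omega^a_X(\log D)\otimes F_q\cE\otimes F_b\cD_X$ the level $n-a+q+b$, and we call its Rees complex $C(\cE)$. Over $U$ this is a resolution of $\wt\cH$. The action of $\cD_X$ on $\omega_X\otimes\cE(D)\subset\omega_X\otimes\cM$ defines a morphism
\begin{equation}\label{eq:aug}
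C(\cE)\longrightarrow\wt{(\cM,F^{\ord})}.
\end{equation}
Indeed, it kills the image of the differential over $U$, hence everywhere, because $\cM$ has no $h$-torsion.

We need a variant on $Y$. Let $\pi$ be either the identity (with $E=D$), or a log resolution such that $\pi^*\Theta_X(-\log D)\subset\Theta_Y(-\log E)$. Then $\Omega^1_Y(\log E)\subset\pi^*\Omega^1_X(\log D)$. Hence, for a logarithmic lattice $\cR$ on $(Y,E)$, the sheaves $\pi^*\Omega^\bullet_X(\log D)\otimes\cR\otimes\cD_Y$ form a complex. We filter it in the same way and call its Rees complex $C_\pi(\cR)$.

\begin{lemma}\label{lem:dual}
Suppose that $\Gr^F\cR$ is locally free. Then $\dD C_\pi(\cR(K-\pi^*D))\cong C_\pi(\cR^*)$. If $R^i\pi_*F_q\cR=0$ for all $q$ and all $i>0$, then $\pi_+C_\pi(\cR)\cong C(\pi_*\cR)$.
\end{lemma}
\begin{proof}
Since $D$ is free, the terms of these complexes on $Y$ are locally free over $\wt\cD_Y$. So the dual is computed term by term. The wedge product gives perfect pairings
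$$\big(\pi^*\Omega_X^a(\log D)\otimes\cR(K-\pi^*D)\big)\times\big(\pi^*\Omega_X^{n-a}(\log D)\otimes\cR^*\big)\longrightarrow\omega_Y,$$
under which the levels of dual basis elements add up to $n$. This identifies the terms of the two complexes. Over $U$ the differentials agree by Leibniz' rule, up to the usual signs. They agree everywhere because the terms are torsion free over $\cO_Y$.

Tensoring $C_\pi(\cR)$ with the transfer module replaces $\cD_Y$ by $\pi^*\cD_X$. The second claim now follows from the projection formula.
\end{proof}

For $N\geq0$ put $\cH_N:=\cH[\eps]h^\eps/(\eps^{N+1})$, with $\nabla h^\eps=\eps\frac{dh}{h}h^\eps$ and $F_k\cH_N=\sum_i\eps^iF_{k-i}\cH\,h^\eps$. This is a variation, being the tensor product of $\cH$ with the pull-back by $h$ of the $N$-th logarithm variation on $\dC^*$. A lattice $\cE$ of $\cH$ gives the lattice $\cE_N=\bigoplus_i\eps^i\cE h^\eps$ of $\cH_N$. Using the basis dual to $(\eps^ih^\eps)_i$, a lattice $\cE'$ of $\cH^*$ gives in the same way a lattice $\cE'_N$ of $(\cH_N)^*$. As a flat bundle with a lattice, $(\cH_N)^*$ is isomorphic to $(\cH^*)_N$.

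In case (U) we also fix coordinates. By integrating the logarithmic fields that do not vanish at $p$ (see \cite[\S3]{KS}), we obtain coordinates $x=(x',x'')\in\dC^d\times\dC^{n-d}$ centred at $p$ such that $D=D'\times\dC^{n-d}$ and all logarithmic fields of $D'$ vanish at $0$. Here $d\geq1$. We define a submodule of the meromorphic extension of $\cH^*$ by
\begin{equation}\label{eq:Eprime}
\cE':=\begin{cases}
\{u\ :\ |u|^2\,|x'|^{2-2d}\text{ is locally integrable}\}&\text{in case (U)},\\
\cE^*&\text{in case (L)}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:phi}
In both cases $\cE$ and $\cE'$ are logarithmic lattices. For every $N\geq0$ there is a morphism
$$\varphi_N:\dD C(\cE'_N(-D))\longrightarrow C(\cE_N)$$
that is an isomorphism over $U$. In case \textup{(U)}, $\cE'$ is generated by sections depending only on $x'$.
\end{proposition}
\begin{proof}
In case (L), apply Lemma \ref{lem:dual} with $\pi$ the identity.

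In case (U), all logarithmic fields are tangent to $S=\{x'=0\}\subset D$. Let $\pi$ be the blow-up of $S$, followed by a log resolution that is functorial for smooth morphisms \cite{Wlo}. The local flows of logarithmic fields then lift to $Y$ and preserve $E$, so $\pi^*\Theta_X(-\log D)\subset\Theta_Y(-\log E)$. Write $(x_1,\dots,x_d)\cO_Y=\cO_Y(-A)$. Since $\pi$ factors through the blow-up, $K\geq(d-1)A$. Consider the locally free logarithmic lattices
$$\cR:=(\cH^*)^{>-1}\big(-(d-1)A\big),\qquad\cQ:=\cH^{>-1}(K).$$
We have $\cR^*=\cH^{\geq0}((d-1)A)\subset\cQ$. The change of variables formula gives $\cE=\pi_*\cQ$ and $\cE'=\pi_*(\cR(K))$, so both are logarithmic lattices. All these data are pulled back from $\dC^d$, which proves the last assertion.

By \eqref{eq:Kollar}, $\cQ$ has no higher direct images. The same holds for $\cR(K)$. For $d=1$ this is \eqref{eq:Kollar} again. For $d\geq2$, take general linear forms $g_1,\dots,g_d$ in $x'$. The divisor of $g_i\circ\pi$ is $A+H_i$, and $E+\sum H_i$ has simple normal crossings near $\pi^{-1}(p)$ by Bertini's theorem. Thus $\pi$ is a log resolution of $D\cup\{g_1\cdots g_d=0\}$. The lattice with exponents $>-1$ of the unitary variation $\cH^*\cdot(g_1\cdots g_d)^{-(d-1)/d}$ is isomorphic to $\cR$ as an $\cO_Y$-module. So \eqref{eq:Kollar} applies.

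The filtration steps of $\cQ_N$ and of $\cR_N$ are direct sums of copies of $\cQ$ and of $\cR$. Lemma \ref{lem:dual} and Theorem \ref{thm:Saito} therefore give
$$\dD C(\cE'_N(-D))\cong\dD\pi_+C_\pi(\cR_N(K-\pi^*D))\cong\pi_+C_\pi((\cR_N)^*)\longrightarrow\pi_+C_\pi(\cQ_N)\cong C(\cE_N),$$
where the arrow is induced by $\cR^*\subset\cQ$.
\end{proof}

\section{The canonical $V$-filtration and integrable sections}\label{sec:V}

Our aim here is to lift the lattice $\cE'$ to $\cN=j_!\cH^*$, and to control the $V$-order of such lifts along a second function. Until Corollary \ref{cor:Eprime}, the divisor is arbitrary and its equation $h$ may be non-reduced.

We index the $V$-filtration along a coordinate $t$ so that $\dd_tt-\alpha$ is nilpotent on $\Gr_V^\alpha$. A Hodge $\cD$-module has the following properties \cite[\S3.2, \S5.1]{Sai88}, \cite[\S2]{Sai90}:
\begin{enumerate}
\item[(V1)] For $\alpha>0$, the map $t:F_kV^\alpha\to F_kV^{\alpha+1}$ is bijective. A section of $V^{>0}$ lies in $F_k$ as soon as it does so on $\{t\neq0\}$.
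\item[(V2)] Each $(\Gr_V^\alpha,F)$ is a Hodge $\cD$-module on $\{t=0\}$.
\end{enumerate}
The graph embedding of $\cM$ along $h$ is identified with $\cM[s]h^s$, where $s=-\dd_tt$ and $t\cdot u(s)h^s=u(s+1)h^{s+1}$. On this module $tV^\alpha=V^{\alpha+1}$ for all $\alpha$. We will repeatedly use the following criterion.
\begin{enumerate}
\item[(V3)] Let $\Gamma$ be a finitely generated $\cD_X\langle s,t\rangle$-submodule of a graph embedding. If $\Gamma/t\Gamma$ is killed by a polynomial in $s$ whose roots are $<0$ (resp.\ $\leq0$), then $\Gamma\subset V^{>0}$ (resp.\ $\Gamma\subset V^0$).
\end{enumerate}
Indeed, if $\alpha$ is maximal with $\Gamma\subset V^\alpha$, then $\Gamma/t\Gamma\to\Gr_V^\alpha$ is non-zero, so $-\alpha$ is a root.

Let $\Phi_k\subset\cM[s]h^s$ consist of the sections $\sum u_is^ih^s$ with $u_i|_U\in F_{k-i}\cH$. The map $j_!\cH\to\cM$ induces an isomorphism on the part $V^{>0}$ of the graph embeddings. Composing its inverse with the projection $(j_!\cH)[\dd_t]\to j_!\cH$ onto the cokernel of $\dd_t$, we get a $\cD_X$-linear map
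$$\kappa:V^{>0}(\cM[s]h^s)\longrightarrow j_!\cH,\qquad\kappa(sV^{>0})=0.$$
Saito defines the Hodge filtrations on the graph embeddings of $j_*\cH$ and $j_!\cH$ as $\sum_i\dd_t^i(V^0\cap\Phi_{k-i})$ and $\sum_i\dd_t^i(V^{>0}\cap\Phi_{k-i})$, up to the usual shift. Passing to the cokernel of $\dd_t$ gives
\begin{equation}\label{eq:ev}
F^H_k\cM=\ev(V^0\cap\Phi_k),\qquad F_k\,j_!\cH=\kappa(V^{>0}\cap\Phi_k);
\end{equation}
see also \cite[Corollary 1.2]{DY}. In particular, a filtered automorphism of $\cH$ extends to filtered automorphisms of $j_*\cH$ and $j_!\cH$.

If $u\in\cM$ satisfies $uh^s\in V^{>0}$, we put
$$u^!:=\kappa(uh^s)\in j_!\cH.$$
This lift is $\cO_X$-linear, it is the identity over $U$, and $u^!\in F_q$ whenever $u|_U\in F_q\cH$. For a logarithmic field $\delta$, the function $\delta(h)/h$ is holomorphic and $\delta(uh^s)=(\delta u)h^s+s\frac{\delta(h)}{h}uh^s$. Hence
\begin{equation}\label{eq:loglin}
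\delta(u^!)=(\delta u)^!.
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $\cM_N$ be the meromorphic extension of $\cH_N$. The map
$$\sigma:\cM[s]h^s\longrightarrow\cM_N[s]h^s,\qquad u(s)h^s\longmapsto u(s+\eps)h^\eps h^s,$$
satisfies $\sigma(\Phi_k)\subset\Phi_k$, and $V^\alpha(\cM_N[s]h^s)=\bigoplus_i\eps^i\sigma(V^\alpha)$.
\end{lemma}
\begin{proof}
The first claim is clear. The map $\sigma$ commutes with $\cD_X$ and $t$, and it identifies $\cM_N[s]h^s$ with $\cM[s]h^s\otimes\dC[\eps]/(\eps^{N+1})$, on which $s$ acts as $s-\eps$. Since $\eps$ is nilpotent and $\dd_t=-st^{-1}$, the stated filtration satisfies the axioms of the $V$-filtration.
\end{proof}

\begin{definition}\label{def:int}
A germ $u\in\cM$ is \emph{integrable} if $\pi^*u\in\cH^{>-1}(K)$ for some log resolution $\pi$. It has \emph{logarithmic growth} if, for every holomorphic arc $c$ in $X$ with $c^{-1}(D)=\{0\}$, the section $c^*u$ belongs to $(c^*\cH)^{\geq0}$.
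\end{definition}

For unitary $\cH$, integrability means that $|u|^2$ is locally integrable. Logarithmic growth is preserved by pull-back. Testing on arcs transversal to $E$ shows that it implies $\pi^*u\in\cH^{\geq0}$, hence integrability. The next proof follows the method of Kashiwara and Lichtin \cite{Kas,Lic}.

\begin{lemma}\label{lem:int}
If $u$ is integrable, then $uh^s\in V^{>0}$. If moreover $\tau$ is a coordinate with $\{\tau=0\}\subset\{h=0\}$, then $u^!$ lies in $V^{>0}(j_!\cH)$ for the $V$-filtration along $\tau$.
\end{lemma}
\begin{proof}
We first work on $Y$. Let $g$ be a function with zero set contained in $E$. Let $\cP$ be a Hodge $\cD_Y$-module with an $\cO_Y$-linear map $\cH^{>-1}\to\cP$ that commutes with logarithmic fields. Near a zero of $g$, choose coordinates adapted to $E$ with $g=y^b$. Choose a frame $e$ of $\cH^{>-1}$ such that $y_i\dd_ie=R_ie$ along the components of $E$, with constant commuting matrices $R_i$ whose eigenvalues are $>-1$. In the graph embedding $\cP[\dd_t]$ along $g$, the operator $y_i\dd_i$ acts on $e\otimes1$ as $R_i+b_is$. Therefore
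\begin{equation}\label{eq:nc}
t\,\dd^b(e\otimes1)=\dd^by^b(e\otimes1)=\prod_i\prod_{\nu=1}^{b_i}(R_i+b_is+\nu)\,(e\otimes1).
\end{equation}
The determinant of this matrix polynomial has negative roots. By (V3), $\cH^{>-1}\otimes1$ maps into $V^{>0}$.

Apply this first to the $*$-extension on $Y$, with $g=h\circ\pi$. It shows that the lift $v\mapsto v^!$ is defined on $\cH^{>-1}$. By \eqref{eq:loglin} we may apply it a second time, to this lift into the $!$-extension, with $g=\tau\circ\pi$. This proves the analogues of both claims on $Y$.

For a left $\cD_Y$-module $\cP$, the section $1$ of the transfer module gives a map $\tr:\pi_*(\cP(K))\to H^0\pi_+\cP$, natural in $\cP$. The corresponding map on graph embeddings preserves $V^\alpha$, because the $V$-filtration commutes with projective direct images \cite[3.3.17]{Sai88}. For the $*$-extension we have $\tr(\pi^*u)=u$, so $uh^s\in V^{>0}$. Naturality for the morphism from the $!$- to the $*$-extension gives $u^!=\tr((\pi^*u)^!)$. Hence $u^!\otimes1$ lies in $V^{>0}$ of the graph embedding of $j_!\cH$ along $\tau$. As $\tau$ is a coordinate, this is the second claim.
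\end{proof}

We return to the free divisor $D$. In coordinates centred at $p$, consider the map germ
\begin{equation}\label{eq:rho}
\rho:Z=(\dC^n\times\dC,0)\longrightarrow X,\qquad\rho(y,\tau)=\tau y.
\end{equation}
The function $h\circ\rho$ vanishes on $\{\tau=0\}$, and $\rho^*\cH^*$ is a variation on $\{h\circ\rho\neq0\}$.

\begin{corollary}\label{cor:Eprime}
In cases \textup{(U)} and \textup{(L)} we have $\cE'_Nh^s\subset V^{>0}$ for all $N$. In case \textup{(U)}, and in case \textup{(L)} if $\cE^*$ has logarithmic growth, $\rho^*u$ is integrable for every $u\in\cE'_p$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:sigma}, it suffices to prove the first claim for $N=0$. It follows from Lemma \ref{lem:int} in case (U) and from (V3) in case (L).

The second claim is clear in case (L). In case (U) we may assume that $u$ depends only on $x'$. For $d\geq2$ and small $\eta>0$,
$$\int_{|\tau|<\eta}\int_{|y'|<1}|u(\tau y')|^2=\int_{|x'|<\eta}|u(x')|^2\int_{|x'|<|\tau|<\eta}|\tau|^{-2d}\ \leq\ \mathrm{const}\int_{|x'|<\eta}|u|^2|x'|^{2-2d}<\infty.$$
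For $d=1$ we have $|u|\leq\mathrm{const}\,|x_1|^a$ with $a>-1$, and $|\tau y_1|^{2a}$ is locally integrable.
\end{proof}

\section{Determination of the Hodge filtration}\label{sec:Hodge}

We now combine the two previous sections. Throughout, $D$ is free and (U) or (L) holds.

\begin{proposition}\label{prop:incl}
\begin{enumerate}
\item For every $N\geq0$ we have $F^H_\bullet\cM_N\subset F^{\ord}_\bullet\cM_N$, where $F^{\ord}$ is the order filtration of $\cE_N$.
\item If $F^{\ord}_{\bullet-\ell}\cM\subset F^H_\bullet\cM$ for some $\ell\geq0$, then $F_k\cN\subset F_{k+w+\ell}\cD_X\cdot(\cE')^!$ for all $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The last two terms of $C(\cE'(-D))$ come from $\omega_X\otimes\Theta_X(-\log D)\otimes\cE'\otimes\cD_X$ and $\omega_X\otimes\cE'\otimes\cD_X$. The differential between them is
$$\zeta\otimes\delta\otimes u\otimes1\longmapsto L_\delta\zeta\otimes u\otimes1+\zeta\otimes\delta u\otimes1+\zeta\otimes u\otimes\delta,$$
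where $L_\delta$ is the Lie derivative. On $\omega_X\otimes\cN$ we have $(\zeta\otimes v)\delta=-L_\delta\zeta\otimes v-\zeta\otimes\delta v$. By Corollary \ref{cor:Eprime} and \eqref{eq:loglin}, the rule $\zeta\otimes u\otimes P\mapsto(\zeta\otimes u^!)P$ therefore defines a morphism
$$\psi:C(\cE'(-D))\longrightarrow\wt\cN.$$
It is a quasi-isomorphism over $U$. Together with Proposition \ref{prop:phi} and \eqref{eq:aug}, its dual gives
$$\wt\cM\cong\dD\wt\cN\xrightarrow{\ \dD\psi\ }\dD C(\cE'(-D))\xrightarrow{\ \varphi_0\ }C(\cE)\longrightarrow\wt{(\cM,F^{\ord})}.$$
Both ends are concentrated in degree $0$, so the composite is a morphism of graded modules. Setting $z=1$, we obtain a $\cD_X$-linear endomorphism $g$ of $\cM$ with $g(F^H_k)\subset F^{\ord}_k$. Its restriction to $U$ is a filtered automorphism of $\cH$. Since $g$ is determined by this restriction, \eqref{eq:ev} shows that $g(F^H_k)=F^H_k$. This proves 1 for $N=0$. The same argument applies to $\cH_N$, using $\cE'_N$ and $\varphi_N$.

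Under the assumption of 2, \eqref{eq:aug} gives a morphism $C(\cE)\to\wt\cM(\ell)$, where $\wt\cM(\ell)_k=\wt\cM_{k+\ell}$. Compose it with $\varphi_0$, dualize, and compose with $\psi$:
$$\wt\cN(-\ell)\longrightarrow C(\cE'(-D))\xrightarrow{\ \psi\ }\wt\cN.$$
The composite factors through $H^0C(\cE'(-D))$. It thus defines an endomorphism $g'$ of $\cN$ with
$$g'(F_{k}\cN)\subset\sum_qF_{k+\ell-q}\cD_X\cdot(F_q\cE')^!\subset F_{k+\ell+w}\cD_X\cdot(\cE')^!,$$
because $F_q\cE'=0$ for $q<-w$. Over $U$ the composite is $z^\ell$ times an automorphism, so $g'|_U$ is a filtered automorphism of $\cH^*$. The module $\cN$ has no non-zero quotient supported on $D$, so $g'$ is determined by $g'|_U$. By \eqref{eq:ev}, $g'(F_k\cN)=F_k\cN$.
\end{proof}

\begin{theorem}\label{thm:formula}
With $\beta$, $r$ and $m$ as in \eqref{eq:beta}, the following hold at $p$ for all $k$:
\begin{enumerate}
\item $V^0\cap\Phi_k=V^0\cap T_k$ and $V^0=V^m_{\ind}+\beta(s)V^0_{\ind}$;
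\item $F^H_k\cM=\ev\big(T_k\cap(V^m_{\ind}+\beta(s)V^0_{\ind})\big)$;
\item $F^{\ord}_{k-r}\cM\subset F^H_k\cM\subset F^{\ord}_k\cM$.
\end{enumerate}
In case \textup{(U)} the roots of $b_\cE$ are negative.
\end{theorem}
\begin{proof}
Griffiths transversality gives $T_k\subset\Phi_k$. Conversely, let $u(s)h^s\in V^0\cap\Phi_k$. Choose $N$ so large that all elements of $\Phi_k$ have degree at most $N$ in $s$. By Lemma \ref{lem:sigma}, formula \eqref{eq:ev} and Proposition \ref{prop:incl},
$$u(\eps)h^\eps=\ev\,\sigma(u(s)h^s)\in F^H_k\cM_N\subset F^{\ord}_k\cM_N.$$
Renaming $\eps$ as $s$ identifies $\cM_N$ with $\cM[s]h^s/(s^{N+1})$, and $F^{\ord}_k\cM_N$ with the image of $T_k$. So $u(s)h^s$ is congruent modulo $s^{N+1}$ to an element of $T_k$. By the choice of $N$, the two are equal. This proves the first equality in 1.

It follows that $V^0\subset V^0_{\ind}$. Applying $t^i$ gives $V^i\subset V^i_{\ind}$ for all $i\geq0$. The quotient $V^i_{\ind}/V^{i+1}_{\ind}$ is killed by $b_\cE(s+i-1)$. For $i=m$ the roots of this polynomial are $\leq0$, so $V^m_{\ind}\subset V^0$ by (V3). The module $G=V^0_{\ind}/V^m_{\ind}$ is killed by
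$$\prod_{i=0}^{m-1}b_\cE(s+i-1)=\beta(s)\beta'(s),$$
where the roots of $\beta$ are positive and those of $\beta'$ are $\leq0$. Hence $\beta(s)G$ is the sum of the generalized eigenspaces of $s$ with eigenvalues $\leq0$. On $V^0/V^m_{\ind}$, which is a quotient of $V^0/V^m$, all eigenvalues are $\leq0$. On $V^0_{\ind}/V^0$ they are all positive. Thus $V^0/V^m_{\ind}=\beta(s)G$, and 1 is proved. Statement 2 follows from 1 and \eqref{eq:ev}.

The upper inclusion in 3 is Proposition \ref{prop:incl}. If $u\in(F_q\cE)(D)$, then $\beta(s)uh^s\in V^0\cap\Phi_{q+r}$. Since $\beta(0)\neq0$, we get $u\in F^H_{q+r}\cM$, and the lower inclusion follows.

In case (U), Lemma \ref{lem:int} gives $V^1_{\ind}\subset V^{>0}$. So $V^1_{\ind}/V^2_{\ind}$ is a subquotient of $V^{>0}/V^2$, and the roots of $b_\cE$ are negative.
\end{proof}

For the divisors considered in \cite{CNS}, the condition on the roots in (L) cannot be weakened.

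\begin{proposition}\label{prop:nec}
Let $D$ be a strongly Koszul free divisor, and let $\cE$ be any logarithmic lattice with $\Gr^F\cE$ locally free. Then $V^0\subset V^0_{\ind}$ if and only if the roots of $b_{\cE^*}$ are negative.
\end{proposition}
\begin{proof}
One direction is Theorem \ref{thm:formula}. If $V^0\subset V^0_{\ind}$, then $V^2\subset V^2_{\ind}$, so the roots of $b_\cE$ are $>-2$. For these divisors Narv\'aez Macarro proved that $b_\cE(s)=\pm b_{\cE^*}(-s-2)$ \cite[\S4]{NM}. Hence the roots of $b_{\cE^*}$ are negative.
\end{proof}

\section{Generating level and higher syzygies}\label{sec:level}

In this section we turn Proposition \ref{prop:incl}(2) into a bound for the projective dimension of $F_k\cN$. The map $\rho$ degenerates $\cN$ to modules with an Euler operator, and we estimate the eigenvalues of this operator on Koszul homology from both sides.

Let $A=\dC\{y_1,\dots,y_n\}$, with maximal ideal $\mathfrak m$, and let $\theta=\sum y_i\dd_{y_i}$. An \emph{Euler operator} on a finitely generated $A$-module $Q$ is a $\dC$-linear map $\xi$ with $\xi(gv)=\theta(g)v+g\,\xi(v)$. Its \emph{weights} are its eigenvalues on the quotients $Q/\mathfrak m^\nu Q$. By the Artin--Rees lemma, the weights of a $\xi$-stable subquotient of $Q$ are weights of $Q$. We let $\xi$ act on the Koszul complex $K(y;Q)=\bigwedge^\bullet\langle e_1,\dots,e_n\rangle\otimes Q$ by giving each $e_i$ the weight $1$. This action commutes with the differential. Every eigenvalue of $\xi$ on $\Tor_i^A(Q,\dC)$ is then the sum of $i$ and a weight of $Q$.

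The following lemma is a form of the filtered acyclicity theorem of Chen and Dirks \cite{CD}. We include a proof for analytic germs, by an induction in the spirit of \cite{CDS}.

\begin{lemma}\label{lem:Koszul}
Let $\cP$ be a Hodge $\cD$-module near $0\in\dC^n$, and let $a\in\dR$. Let $\xi$ be an operator on $\cP$ that preserves every $F_k\cP$, and such that $\xi-\theta-a$ is $\cD$-linear and nilpotent. Then the eigenvalues of $\xi$ on $\Tor_i^A(F_k\cP_0,\dC)$ are real and at most $a$.
\end{lemma}
\begin{proof}
This is clear for $n=0$. For $n>0$, let $V$ be the $V$-filtration along $y_n$. It is preserved by $\theta$ and by $\cD$-linear endomorphisms, hence by $\xi$. Put $\bar y=(y_1,\dots,y_{n-1})$. The complex $K(y;F_k\cP)$ is the Koszul complex of $\bar y$ on $[e_n\otimes F_k\cP\xrightarrow{y_n}F_k\cP]$. By (V1), the subcomplex $[e_n\otimes F_kV^{>0}\to F_kV^{>1}]$ is acyclic. After dividing by it, $K(y;F_k\cP)$ has a finite $\xi$-stable filtration with quotients
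$$e_n\otimes K(\bar y;F_k\Gr_V^\alpha\cP)\quad(\alpha\leq0),\qquad\qquad K(\bar y;F_k\Gr_V^\alpha\cP)\quad(\alpha\leq1).$$
On $\Gr_V^\alpha\cP$ the operator $y_n\dd_{y_n}-(\alpha-1)$ is nilpotent. By (V2), the induction hypothesis applies to this module with $a+\alpha-1$ in place of $a$. The eigenvalues on the homology of the quotients are thus at most $a+\alpha\leq a$ in the first family, and at most $a+\alpha-1\leq a$ in the second.
\end{proof}

\begin{proposition}\label{prop:pd}
Suppose that $\rho^*u$ is integrable for every $u\in\cE'_p$. If $F_k\cN\subset F_e\cD_X\cdot(\cE')^!$ for some $e\geq0$, then $\pd_{\cO_{X,p}}F_k\cN_p\leq e$.
\end{proposition}
\begin{proof}
Let $\cN'$ be the $!$-extension of $\rho^*\cH^*$ to $Z$, and let $W^\bullet$ be its $V$-filtration along $\tau$. On $Z^*=\{\tau\neq0\}$ the map $\rho$ is smooth. There we have $(\cN',F)=\rho^*(\cN,F)$ and $(\rho^*u)^!=\rho^*(u^!)$. Consider the coherent sheaf
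$$\cF:=F_k\cN'\cap W^{>0}.$$
It equals $\rho^*F_k\cN$ on $Z^*$. By (V1) it has no $\tau$-torsion, and $\cF/\tau\cF$ has a finite filtration with quotients $F_k\Gr_W^\alpha\cN'$ for $0<\alpha\leq1$. The vector field $\xi=\theta-\tau\dd_\tau$ preserves $W$ and is tangent to the fibres of $\rho$. So it preserves each $F_q\cN'$ over $Z^*$. By (V1), it preserves $F_q\cN'\cap W^\alpha$ for all $q$ and all $\alpha>0$.

\emph{Lower bound for the weights.} Let $v_1,\dots,v_l$ generate $F_k\cN_p$. Write $v_i=\sum g_{ib\nu}\dd_x^b u_\nu^!$ with $|b|\leq e$, $g_{ib\nu}\in\cO_{X,p}$ and $u_\nu\in\cE'_p$. Put
$$v'_i:=\sum\tau^{e-|b|}\,(g_{ib\nu}\circ\rho)\,\dd_y^b(\rho^*u_\nu)^!\ \in\ \cN'.$$
By Lemma \ref{lem:int}, $v'_i\in W^{>0}$. On $Z^*$ we have $v'_i=\tau^e\rho^*v_i$. It follows that $v'_i\in\cF$ and $\xi v'_i=-e\,v'_i$. The submodule $\cG\subset\cF$ generated by the $v'_i$ equals $\cF$ on $Z^*$. Hence $\cF\subset\tau^{-c}\cG$ near $0$ for some $c\geq0$, and $\cF/\tau\cF$ is a subquotient of $\tau^{-c}\cG/\tau\cG$. At $0$, the latter module is generated over $A$ by the $\tau^{-\mu}v'_i$ with $0\leq\mu\leq c$. These are eigenvectors of $\xi$ with eigenvalues $\mu-e$. So the weights of $F_k\Gr_W^\alpha\cN'$ are integers $\geq-e$, for $0<\alpha\leq1$. The eigenvalues of $\xi$ on $\Tor_i^A(F_k\Gr_W^\alpha\cN'_0,\dC)$ are therefore at least $i-e$.

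\emph{Upper bound.} On $\Gr_W^\alpha\cN'$ we have $\xi-\theta=1-\dd_\tau\tau$. So Lemma \ref{lem:Koszul} applies with $a=1-\alpha<1$. The same eigenvalues are thus less than $1$, and these Tor groups vanish for $i>e$.

We conclude that $\pd_{\cO_{Z,0}}\cF_0=\pd_A(\cF/\tau\cF)_0\leq e$. By coherence, $\pd\cF\leq e$ also at the points $(0,\tau_0)$ with $\tau_0\neq0$ small. At such a point $\cF=\rho^*F_k\cN$, and $\rho$ is flat and maps the point to $p$. The claim follows.
\end{proof}

\begin{theorem}\label{thm:level}
Assume \textup{(U)}, or assume \textup{(L)} and that $\cE^*$ has logarithmic growth. Let $\ell\geq0$ be the least integer with $F^{\ord}_{\bullet-\ell}\cM\subset F^H_\bullet\cM$ at $p$, so that $\ell\leq r$. Then at $p$
$$H^{-i}\big(\Gr^F_k\DR(\cM)\big)=0\qquad\text{for }k>w+\ell+i.$$
In particular, $F^H_\bullet\cM$ is generated at level $w+\ell\leq w+r$.
\end{theorem}
\begin{proof}
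Put $\lambda=w+\ell$. By Proposition \ref{prop:incl}(2), Corollary \ref{cor:Eprime} and Proposition \ref{prop:pd}, we have $\pd F_k\cN\leq k+\lambda$ for all $k$. Here a negative bound means that the module is zero. Hence also $\pd\Gr^F_k\cN\leq k+\lambda$.

The term of degree $-b$ in $\Gr^F_{n-k}\DR(\cN)$ thus has projective dimension at most $n-k-b+\lambda$. So this complex is quasi-isomorphic at $p$ to a complex of free modules in degrees $-(n-k+\lambda),\dots,0$. By \eqref{eq:grdual}, $\Gr^F_k\DR(\cM)$ has no cohomology in degrees greater than $\lambda-k$. This is the stated vanishing. Finally,
$$H^0\Gr^F_k\DR(\cM)=\omega_X\otimes\big(F^H_k\cM/F_1\cD_X\cdot F^H_{k-1}\cM\big),$$
which gives the generating level.
\end{proof}

\begin{corollary}\label{cor:van}
Let $D$ be a free divisor, $\cH$ a unitary variation and $\pi$ any log resolution. Let $r$ be the number of roots of $b_\cE$ in $(-1,0)$, where $\cE$ is the square integrable lattice. Then at $p$
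$$R^q\pi_*\big(\Omega^a_Y(\log E)\otimes\cH^{\geq0}\big)=0\qquad\text{for all }q>r\text{ and all }a.$$
\end{corollary}
\begin{proof}
By Theorem \ref{thm:Saito}, this sheaf is $H^{q-k}\Gr^F_k\DR(\cM)$ with $k=n-a$. Apply Theorem \ref{thm:level} with $w=0$.
\end{proof}

\section{Examples and sharpness}\label{sec:ex}

\subsection{Normal crossings and coefficients of rank one}

Let $D$ have normal crossings and take $\cE=\cH^{\geq0}$, so that $\cE^*=(\cH^*)^{>-1}$. The computation \eqref{eq:nc} shows that (L) holds and that $r=0$. We recover Saito's equality $F^H=F^{\ord}$.

Now let $D$ be any free divisor, with local components $D_i=\{h_i=0\}$. Let $\Delta=\sum\alpha_iD_i$ with rational $\alpha_i\in[0,1)$, and put $\cH=\cO_U\prod h_i^{-\alpha_i}$. The square integrable lattice is $\cJ(\Delta)\prod h_i^{-\alpha_i}$, where $\cJ$ denotes the multiplier ideal. Thus
$$F^H_k\Big(\cO_X(*D)\prod h_i^{-\alpha_i}\Big)\subset F_k\cD_X\cdot\cJ(\Delta)\prod h_i^{-1-\alpha_i},$$
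and Theorem \ref{thm:formula} computes the left-hand side. The weights $\alpha_i$ are independent of each other, and no condition on roots is required.

\subsection{Linear free divisors}

Take constant coefficients. For a reductive linear free divisor, $b_h$ has degree $n$ and its roots are symmetric about $-1$ \cite{GS}. Hence $r\leq(n-1)/2$. By Corollary \ref{cor:van}, all the sheaves $R^q\pi_*\Omega^a_Y(\log E)$ with $q>(n-1)/2$ vanish, whether or not the divisor is Koszul.

The discriminant of the $D_4$-quiver has $b_h=(s+1)^4(s+2/3)(s+4/3)$ and generating level exactly $1$ \cite[\S5.3]{CNS}. Consider the product of $c$ copies of its equation, in separate variables. This is a free divisor whose $b$-function divides $b_h^c$, so $r\leq c$. Its Hodge filtration is the exterior tensor product filtration, which has generating level $c$. Theorem \ref{thm:level} forces $r=c$, so the bound is attained for every value of $r$.

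\subsection{Elliptic curves along the cusp}

Let $X=\dC^2$ with coordinates $a,b$ of weights $4,6$, and let $h=4a^3+27b^2$. The logarithmic fields have the basis $\chi=4a\dd_a+6b\dd_b$, $\delta=9b\dd_a-2a^2\dd_b$, with $\chi(h)=12h$ and $\delta(h)=0$. The first cohomology of the curves $y^2=x^3+ax+b$ has the frame $\omega=[dx/y]$, $\eta=[x\,dx/y]$, and
$$\nabla_\chi\omega=-\omega,\qquad\nabla_\chi\eta=\eta,\qquad\nabla_\delta\omega=\tfrac32\eta,\qquad\nabla_\delta\eta=\tfrac a2\omega.$$
Let $\cH^{(k)}$ be its $k$-th symmetric power, and let $\cE^{(k)}=\Sym^k(\cO_X\omega\oplus\cO_X\eta)$. Up to a shift, the Hodge filtration is given by the degree in $\eta$, so $\Gr^F\cE^{(k)}$ is free. The lattice is self-dual because $\omega\wedge\eta$ is flat. The field $9b\chi-4a\delta=2h\dd_b$ acts on $(\omega,\eta)$ by a matrix with trace $0$ and determinant $-3h$. So the residue along $D\setminus\{0\}$ is nilpotent.

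\begin{proposition}\label{prop:cusp}
For $\mu\in\dQ$, consider the lattice $\cE=\cE^{(k)}h^{-\mu}$ of $\cH^{(k)}h^{-\mu}$ at the origin.
\begin{enumerate}
\item Condition \textup{(L)} holds if $\mu>(k-10)/12$. If in addition $\mu\leq-(k+2)/12$, then $F^H_\bullet\cM=F^{\ord}_\bullet\cM$.
\item If $\mu\geq0$ is an integer and $k=10+12\mu$, then $\cE(D)$ does not generate $\cM$ over $\cD_X$. In particular, $F^H_\bullet\cM\not\subset F^{\ord}_\bullet\cM$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. We claim that every root $-\gamma$ of $b_{\cE^{(k)}}$ satisfies $\gamma\geq(10-k)/12$. Away from the origin the only root is $-1$. For $\gamma\neq1$, the corresponding generalized eigenspace $G$ of $V^1_{\ind}/V^2_{\ind}$ is therefore supported at the origin, and $G/(\dd_aG+\dd_bG)\neq0$. This quotient is generated over $\dC[s]$ by classes $uh^s$ with $u\in\cE^{(k)}$ homogeneous of some weight $e\geq-k$. Such a class is killed by $10+e+12s$, because
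$$(4\dd_aa+6\dd_bb)(uh^s)=(10+e+12s)uh^s.$$
This proves the claim. The roots of $b_\cE$ and of $b_{\cE^*}$ are the numbers $\mu-\gamma$ and $-\mu-\gamma$. So the first inequality gives (L), and the second gives $r=0$.

2. The complement $U$ is a $\dC^*$-bundle over the moduli stack of elliptic curves. By homogeneity and the Gysin sequence, the top de Rham cohomology of the germ of $\cM$ at $0$ is $H^1(SL_2(\dZ),\Sym^k\dC^2)$. By the Eichler--Shimura isomorphism \cite[Chapter 6]{Hida}, its dimension is the sum of the dimensions of the spaces of modular forms and of cusp forms of weight $k+2=12(\mu+1)$. This sum is $(\mu+2)+(\mu+1)=2\mu+3$.

Suppose that $\cE(D)$ generates $\cM$. Then this cohomology is spanned by the forms
$$g\,\omega^{k-i}\eta^i\,h^{-\mu-1}\,da\wedge db,\qquad g\in\cO_{X,0},\quad0\leq i\leq k.$$
Lie derivatives of top degree forms are exact. The field $\delta$ preserves $h$ and $da\wedge db$, and for $i\geq1$
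$$\nabla_\delta(g\,\omega^{k-i+1}\eta^{i-1})=\tfrac32(k-i+1)\,g\,\omega^{k-i}\eta^i+\text{terms of lower degree in }\eta.$$
So the forms with $i=0$ suffice. Using $\chi$, we may further restrict to forms of total weight zero. Then $g$ has weight $k+2+12\mu=12(2\mu+1)$. The polynomials of this weight form a space of dimension $2\mu+2$, a contradiction.
\end{proof}

For $1\leq k\leq3$ the two inequalities in 1 are compatible. They give variations of non-trivial Hodge type for which the normal crossing formula holds unchanged along the cusp.

Part 2 shows that the conclusion of the main theorem can fail as soon as the strict inequality in 1 becomes an equality. Moreover, for integral $\mu$, every logarithmic lattice of $\cH^{(k)}$ with residue eigenvalues $\geq-\mu$ along $D\setminus\{0\}$ is contained in $\cE^{(k)}(\mu D)$. So no bound on the pole order of the lattice works for all variations. For instance, the integrable sections of $\cH^{(10)}$ are contained in $\cE^{(10)}$, and the analogue of case (U) fails for this variation.

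\end{document}
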